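\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}\newcommand{\bB}{\mathbb B}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\one}{\mathbf 1}
\newcommand{\rep}{\mathsf{rep}}\newcommand{\vect}{\mathsf{vec}}\newcommand{\modu}{\mathsf{mod}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\id}{id}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
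\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Equivariant stability conditions beyond fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell--Heng--Licata proved that the Bridgeland stability conditions equivariant under a fusion category form a closed complex submanifold of the stability manifold. We extend this to all finite tensor categories and to amenable categories of modules over Hopf algebras. The latter include the representation categories of all affine group schemes and of generic quantum groups. The statement is false for general tensor categories, already on the $3$-Kronecker quiver, and for a semisimple group it holds for exactly one dimension function. We also extend the duality between $\vect_G$ and $\rep(G)$ to arbitrary Morita equivalences of finite tensor categories.
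\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivariant stability conditions}
Let a tensor category $\cC$ act on a triangulated category $\cD$, and let $d\colon K_0(\cC)\to\R$ be a positive character. A stability condition $(\cP,Z)$ is \emph{$\cC$-equivariant} if
\[
X\otimes\cP(\phi)\subseteq\cP(\phi)\qquad\text{and}\qquad Z(X\otimes E)=d(X)Z(E)
\]
for all $X\in\cC$, $E\in\cD$ and $\phi\in\R$. For fusion categories this notion is due to Heng \cite{Hen}. In that case Dell--Heng--Licata \cite[Theorem A]{DHL} proved that the equivariant locus $\Stab_\cC(\cD)$ is a closed complex submanifold of $\Stab(\cD)$, extending a theorem of Macr\`i--Mehrotra--Stellari on finite groups \cite{MMS}. Qiu--Zhang \cite{QZ} found the submanifold property independently. More recently, Wu--Zhang \cite{WZ} proved a deformation theorem for finitely many commuting autoequivalences, the situation that arises from $\rep(T)$ for a torus $T$. We know of no earlier result for general non-semisimple categories, or for $\rep(\mathrm{SL}_2)$.

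Our main theorem covers both.

\begin{thmx}[= Theorem \ref{thm:main}]
Suppose that either
\begin{enumerate}
\item $\cC$ is a finite tensor category and $d=\FPdim$; or
\item $\cC$ is an amenable tensor category of finite-dimensional modules over a Hopf algebra, and $d=\dim$.
\end{enumerate}
Then $\Stab_\cC(\cD)$ is a closed complex submanifold of $\Stab(\cD)$ for every triangulated module category $\cD$. It is a union of connected components of the locus where the central charge is equivariant.
\end{thmx}

Amenability is a F{\o}lner condition on matrix coefficients (Definition \ref{def:amenable}), and it follows from subexponential growth. The theorem therefore applies to $\rep(G)$ for every affine group scheme $G$ in any characteristic, to generic quantum groups, and to every symmetric tensor category of moderate growth in characteristic zero (Corollary \ref{cor:examples}).

For (i) we adapt the argument of \cite{Hen} and \cite[\S3.3]{DHL}, which maximises a phase over the finitely many simple objects. We use a projective generator instead; the action of projectives is also central in \cite{CH}. For (ii) such a maximum need not exist. We recover a destabilising subobject of $E$ from one of $X\otimes E$ by maximising a supermodular function on the subobjects of $\Gamma\otimes E$, where $\Gamma$ is a F{\o}lner coalgebra. That the largest maximiser of such a function inherits all its symmetries is a classical principle; see \cite[\S6]{ABRS}, and \cite{KP,PR} for the related problem of almost invariant subspaces. Semistability is combined with F{\o}lner conditions for coalgebras in \cite{Bar}, and twisting by comodules as in our proof is a standard tool for Hopf actions \cite{Skr}.

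\subsection{The limits of the submanifold property}
One would like to remove all hypotheses on $(\cC,d)$. This is impossible: in (ii), neither amenability nor the condition $d=\dim$ can be dropped.

\begin{thmx}[= Theorems \ref{thm:kronecker} and \ref{thm:semisimple}]
Work over $\C$.
\begin{enumerate}
\item For each $m\geq3$ there is a Hopf algebra $H$ and an action of $\modu(H)$ on the derived category of the $m$-Kronecker quiver whose equivariant locus, for $d=\dim$, is somewhere locally a closed real half-space.
\item Let $G$ be a connected semisimple group and $d$ a positive character of $K_0(\rep(G))$. Then $\Stab_{\rep(G)}(\cD)$ is a complex submanifold for all $\cD$ if and only if $d=\dim$.
\end{enumerate}
\end{thmx}

We do not classify all pairs $(\cC,d)$ with the submanifold property. In particular, we leave open whether it holds for every tensor category with an amenable dimension function, without a realisation by modules over a Hopf algebra.

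\subsection{Morita duality}
For a finite group $G$ of order invertible in the ground field, \cite[Theorem B]{DHL} identifies $\Stab_{\vect_G}(\cD)$ with $\Stab_{\rep(G)}(\cD^G)$. Its proof uses the inducing theorems of \cite{Pol,MMS}, which require an ambient category with coproducts. We give a direct construction that works for every Morita equivalence.

\begin{thmx}[= Theorem \ref{thm:morita}]
Let $\cC_1,\cC_2$ be Morita equivalent finite tensor categories, and let $\cD_1,\cD_2$ be a dual pair of triangulated module categories (Definition \ref{def:dual}). Then $\Stab_{\cC_1}(\cD_1)$ and $\Stab_{\cC_2}(\cD_2)$ are biholomorphic.
\end{thmx}

\subsection*{Notation and conventions}
The field $\Bbbk$ is algebraically closed. Categories are essentially small, and categories and functors are $\Bbbk$-linear. Hopf algebras have bijective antipode $S$, and we use Sweedler notation. Stability conditions are locally finite. In Section \ref{sec:main} one may also require central charges to factor through a fixed lattice, and impose the support property, which is an open condition.

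\section{Preliminaries on tensor categories and actions}

\subsection{Tensor categories and module categories}
We use the terminology of \cite{EGNO}. A \emph{dimension function} on a tensor category $\cC$ is a ring homomorphism $d\colon K_0(\cC)\to\R$ that is positive on non-zero objects. If $\cC$ is finite, then $\FPdim$ is the only one \cite[Proposition 3.3.6]{EGNO}. The tensor product of a projective object with any object, on either side, is projective \cite[Proposition 4.2.12]{EGNO}. Tensor subcategories are full and closed under sums, subquotients, tensor products and duals.

\begin{definition}
An \emph{action} of $\cC$ on a triangulated category $\cD$ is a monoidal functor $X\mapsto X\otimes-$ to the exact endofunctors of $\cD$ such that, for each $E\in\cD$, the functor $-\otimes E$ takes short exact sequences to sequences that extend to exact triangles.
\end{definition}

The last condition is automatic when $\cC$ is semisimple. We write $X^*$ for the dual with evaluation $X^*\otimes X\to\one$, so that $X^*\otimes-$ is left adjoint to $X\otimes-$.

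\subsection{Matrix coefficients and amenability}\label{sec:coeff}
Let $H$ be a Hopf algebra and $\cC$ a tensor subcategory of the category $\modu(H)$ of finite-dimensional modules. The matrix coefficients of objects of $\cC$ span a Hopf algebra $L\subseteq H^*$. We make $L$ an $H$-module by $(h\cdot f)(x)=f(xh)$. Multiplication $\mu\colon L\otimes L\to L$ is then $H$-linear. Each finite-dimensional subcoalgebra $\Gamma\subseteq L$ is an object of $\cC$, and the operators
\[
(\lambda_hf)(x)=f(hx),\qquad h\in H,
\]
are endomorphisms of this object. They satisfy $\lambda_h(fg)=\lambda_{h_{(1)}}(f)\lambda_{h_{(2)}}(g)$. If $\Gamma,\Gamma'$ are subcoalgebras, so are $S(\Gamma)$ and the span $\Gamma\Gamma'$ of products.

\begin{definition}\label{def:amenable}
We call $\cC\subseteq\modu(H)$ \emph{amenable} if for each finite-dimensional subspace $B\subseteq L$ and each $\eta>0$ there is a finite-dimensional subcoalgebra $\Gamma\neq0$ with $\dim(\Gamma B)\leq(1+\eta)\dim\Gamma$.
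\end{definition}

This holds if the finitely generated subalgebras of $L$ have subexponential growth. Indeed, enlarge $B$ to a finite-dimensional subcoalgebra containing $1$, and take $\Gamma=B^n$ for a suitable $n$.

\section{The closed submanifold of equivariant stability conditions}\label{sec:main}

\subsection{Recap: the stability manifold}
We recall the following from \cite[\S\S4--7]{Bri}. For an interval $I$, let $\cP(I)$ consist of the objects whose Harder--Narasimhan (HN) phases lie in $I$, and let $\phi^+$ denote the largest HN phase. A half-open interval of length one gives the heart of a bounded t-structure. Local finiteness means that $\cP(I)$ satisfies both chain conditions on strict subobjects for all intervals shorter than some fixed length. Here a strict subobject is one whose cone lies in $\cP(I)$.

For $\sigma=(\cP,Z)$ and small $\eps>0$, let $\bB_\eps(\sigma)$ consist of the stability conditions $(\cQ,Z')$ whose slicing has distance less than $\eps$ from $\cP$ and which satisfy
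\[
\sup_{E\ \sigma\text{-semistable}}|Z'(E)-Z(E)|/|Z(E)|<\sin(\pi\eps).
\]
For such a stability condition,
\begin{equation}\label{eq:near}
\cQ(\phi)\subseteq\cP(\phi-\eps,\phi+\eps),\qquad \cP(\phi)\subseteq\cQ(\phi-\eps,\phi+\eps).
\end{equation}
These sets form a basis of the topology. On each connected component, $\cZ\colon(\cP,Z)\mapsto Z$ is a local homeomorphism to a normed linear subspace of $\Hom(K_0(\cD),\C)$, and this defines the complex structure.

\subsection{Equivariant stability conditions and the closed property}
Fix $(\cC,d)$ and an action on $\cD$. Let $V_\cC$ be the space of homomorphisms $Z\colon K_0(\cD)\to\C$ with $Z(X\otimes E)=d(X)Z(E)$ for all $X,E$. In each chart it cuts out a closed linear subspace, so $\cZ^{-1}(V_\cC)$ is a closed complex submanifold.

\begin{definition}
The set $\Stab_\cC(\cD)$ consists of the $(\cP,Z)\in\cZ^{-1}(V_\cC)$ with $X\otimes\cP(\phi)\subseteq\cP(\phi)$ for all $X\in\cC$ and $\phi\in\R$.
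\end{definition}

\begin{lemma}\label{lem:closed}
For every $(\cC,d)$, the set $\Stab_\cC(\cD)$ is closed.
\end{lemma}
\begin{proof}
Let $\sigma=(\cP,Z)$ be in the closure. Then $Z\in V_\cC$. Each $\bB_\eps(\sigma)$ contains an equivariant stability condition, so \eqref{eq:near} gives $X\otimes\cP(\phi)\subseteq\cP(\phi-2\eps,\phi+2\eps)$. Let $\eps\to0$.
\end{proof}

The issue is therefore whether $\Stab_\cC(\cD)$ is open in $\cZ^{-1}(V_\cC)$. We will use two elementary facts.

\begin{lemma}\label{lem:basic}
Let $(\cQ,Z)\in\cZ^{-1}(V_\cC)$ and $M\in\cD$.
\begin{enumerate}
\item If $M\in\cQ(\psi-1,\psi]$ and $Z(M)\in\R e^{i\pi\psi}$, then $M\in\cQ(\psi)$.
\item If $X\neq0$ preserves every $\cQ(\phi)$, then $X\otimes M\in\cQ(\psi)$ implies $M\in\cQ(\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\im(e^{-i\pi\psi}Z)$ is non-positive on each HN factor of $M$, and vanishes only on a factor of phase $\psi$.
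(ii) As $d(X)>0$, the functor $X\otimes-$ kills no non-zero semistable object. It therefore takes HN filtrations to HN filtrations with the same phases.
\end{proof}

\subsection{Submanifold property: finite tensor categories}

\begin{proposition}\label{prop:finite}
Let $\cC$ be finite and $(\cQ,Z)\in\cZ^{-1}(V_\cC)$. If $X\otimes\cQ(\phi)\subseteq\cQ(\phi-1,\phi+1)$ for all $X$ and $\phi$, then $(\cQ,Z)$ is $\cC$-equivariant.
\end{proposition}
\begin{proof}
Let $R$ be a projective generator and $0\neq E\in\cQ(\psi)$. Put $r=\phi^+(R\otimes E)$, and take the triangle $N\to R\otimes E\to N'$ with $0\neq N\in\cQ(r)$ and $N'\in\cQ(<r)$. It gives a triangle
\[
R^*\otimes N'[-1]\longrightarrow R^*\otimes N\longrightarrow R^*\otimes R\otimes E.
\]
The first term lies in $\cQ(<r)$ by hypothesis. The last lies in $\cQ(\leq r)$, because $R^*\otimes R$ is projective and hence a summand of some $R^{\oplus n}$. Thus $R^*\otimes N\in\cQ(r-1,r]$, and Lemma \ref{lem:basic}(i) gives $R^*\otimes N\in\cQ(r)$. Since
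\[
\Hom(R^*\otimes N,E)\cong\Hom(N,R\otimes E)\neq0,
\]
we obtain $r\leq\psi$. By Lemma \ref{lem:basic}(i) again, $R\otimes E\in\cQ(\psi)$.

So every projective object preserves every $\cQ(\psi)$. For arbitrary $X$ the object $R\otimes X$ is projective, so $R\otimes X\otimes E\in\cQ(\psi)$. Lemma \ref{lem:basic}(ii) gives $X\otimes E\in\cQ(\psi)$.
\end{proof}

\subsection{Submanifold property: Hopf algebras}
In this subsection $\cC\subseteq\modu(H)$ is amenable and $d=\dim$. We begin with a statement about abelian categories.

\begin{proposition}\label{prop:core}
Let $\cC$ act on an abelian category $\cA$, exactly in both variables. Let $p,\ell\colon K_0(\cA)\to\R$ be $\cC$-equivariant homomorphisms with $\ell\geq0$ on $\cA$, and put $\theta=p-\ell$. Let $(\cT,\cF)$ and $(\cT',\cF')$ be torsion pairs with $\cT'\subseteq\cT$, all four classes being preserved by $\cC$. Assume that:
\begin{enumerate}
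\item in each object of $\cT$, the subobjects lying in $\cT$ satisfy both chain conditions;
\item $p\leq0$ on $\cF$, $p\geq0$ on $\cT'$, and $\theta\leq0$ on $\cF'$.
\end{enumerate}
Let $E\in\cT'$ satisfy $\theta(E')\leq0$ for all $E'\subseteq E$. Then $\theta(N)\leq0$ for every $X\in\cC$ and every subobject $N\subseteq X\otimes E$ lying in $\cT'$.
\end{proposition}
\begin{proof}
Suppose that $\theta(N)>0$, and choose $\eta>0$ with
\begin{equation}\label{eq:eta}
p(N)/(1+\eta)>(1+\eta)\ell(N).
\end{equation}
Let $B\subseteq L$ be spanned by $1$ and the matrix coefficients of $X$. By amenability we may choose non-zero finite-dimensional subcoalgebras, first $\Gamma_0$ and then $\Theta$, such that
\[
\Gamma:=\Gamma_0B,\qquad \Omega:=\Theta\,S(\Gamma)
\]
satisfy
\begin{equation}\label{eq:folner}
\dim\Gamma\leq(1+\eta)\dim\Gamma_0,\qquad \dim(\Omega\Gamma_0)\leq(1+\eta)\dim\Theta.
\end{equation}
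For $M\subseteq(\Gamma\otimes E)^{\oplus r}$, let $\Omega\cdot M$ be the image of $\Omega\otimes M$ in $(\Omega\Gamma\otimes E)^{\oplus r}$ under multiplication. We use the same notation for other subcoalgebras. On the set of such $M$ that lie in $\cT$, define
\[
F_r(M)=\frac{p(M)}{\dim\Gamma}-\frac{\ell(\Omega\cdot M)}{\dim\Theta}.
\]

\emph{Step 1: $F_r$ has a largest maximiser $M_r$, and $M_r=M_1^{\oplus r}$.}
Quotients of $(\Gamma\otimes E)^{\oplus r}$ lie in $\cT'$, so $p(M)\leq r\dim\Gamma\cdot p(E)$. Hence $s=\sup F_r$ is finite. Given $M,M'$, let $M''$ be the $\cT$-torsion part of $M\cap M'$. Since $p\leq0$ on $\cF$,
\[
p(M+M')+p(M'')\geq p(M)+p(M').
\]
Also $\Omega\cdot(M+M')=\Omega\cdot M+\Omega\cdot M'$ and $\Omega\cdot M''\subseteq\Omega\cdot M\cap\Omega\cdot M'$. As $\ell\geq0$, it follows that $F_r(M+M')+F_r(M'')\geq F_r(M)+F_r(M')$. In particular,
\begin{equation}\label{eq:defect}
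s-F_r(M+M')\leq(s-F_r(M))+(s-F_r(M')).
\end{equation}
Choose $M^{(i)}$ with $s-F_r(M^{(i)})\leq2^{-i}$. By the ascending chain condition, $\sum_{j\geq i}M^{(j)}$ is a finite sum, and by \eqref{eq:defect} its value is at least $s-2^{1-i}$. These sums decrease with $i$, so they stabilise at a maximiser. By \eqref{eq:defect} maximisers are closed under sums, so there is a largest one, $M_r$.

The group $\mathrm{GL}_r(\Bbbk)$ preserves $F_r$, hence $M_r$. This group spans the matrix algebra, so $M_r=M^{\oplus r}$ for some $M\subseteq\Gamma\otimes E$ in $\cT$. Since $F_r(M^{\oplus r})=rF_1(M)$ for all $M$, we conclude that $M=M_1$.

\emph{Step 2: $F_1(M_1)>0$.}
Choose a basis $x_1,\dots,x_n$ of $X$ and write $hx_k=\sum_iu_{ik}(h)x_i$. Define
\[
j\colon L\otimes X\to L^{\oplus n},\qquad f\otimes x_k\mapsto(fu_{ik})_i.
\]
This map is $H$-linear and commutes with left multiplication by $L$. It is injective because $\sum_iu_{ik}S^{-1}(u_{li})=\delta_{kl}$. It maps $\Gamma_0\otimes X$ into $\Gamma^{\oplus n}$, and so identifies $\Gamma_0\otimes N$ with a subobject $M\subseteq(\Gamma\otimes E)^{\oplus n}$ lying in $\cT$. Then $p(M)=\dim\Gamma_0\cdot p(N)$, and $\Omega\cdot M$ is a quotient of $\Omega\Gamma_0\otimes N$. By \eqref{eq:eta} and \eqref{eq:folner}, $F_n(M)>0$. Step 1 gives $nF_1(M_1)\geq F_n(M)>0$.

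\emph{Step 3: $M_1$ is preserved by every $\lambda_h$.}
Each $h\in H$ lies in a finite-dimensional subcoalgebra $K\subseteq H$. Give $K$ the trivial $H$-action and put $r=\dim K$. For a finite-dimensional subcoalgebra $\Gamma'\subseteq L$, identify $\Gamma'\otimes K$ with $\Gamma'^{\oplus r}$, and define an $H$-linear endomorphism of it by
\[
U_{\Gamma'}(f\otimes k)=\lambda_{k_{(1)}}f\otimes k_{(2)}.
\]
It is invertible, with inverse $f\otimes k\mapsto\lambda_{S(k_{(1)})}f\otimes k_{(2)}$. On $\Omega\otimes\Gamma\otimes K$ we have
\[
U_{\Omega\Gamma}\circ(\mu\otimes\id)=(\mu\otimes\id)\circ(\id\otimes U_\Gamma)\circ U_\Omega^{13},
\]
where $U_\Omega^{13}$ acts on the first and third factors. Indeed, both sides send $g\otimes f\otimes k$ to $\lambda_{k_{(1)}}(g)\lambda_{k_{(2)}}(f)\otimes k_{(3)}$.

Now $U_\Omega^{13}$ is an invertible matrix of endomorphisms of $\Omega$, so it maps $\Omega\otimes M_1^{\oplus r}$ onto itself. Hence
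\[
U_{\Omega\Gamma}(\Omega\cdot M_r)=\Omega\cdot U_\Gamma(M_r).
\]
Thus $U_\Gamma(M_r)$ also maximises $F_r$, and so it is contained in $M_r=M_1^{\oplus r}$. Precomposing $U_\Gamma$ with $f\mapsto f\otimes h$ and postcomposing with the counit of $K$ gives $\lambda_h(M_1)\subseteq M_1$.

\emph{Step 4: $F_1(M_1)\leq0$.}
Let $E_0\subseteq E$ be the image of the map $\Gamma^*\otimes M_1\to E$ adjoint to the inclusion. Then $M_1\subseteq\Gamma\otimes E_0$.

Choose a basis $(f_i)$ of $\Gamma$ and elements $h_i\in H$ with $f_k(h_i)=\delta_{ik}$. Define $H$-linear maps $\alpha_i\colon\Gamma^*\to S(\Gamma)$ by $\alpha_i(\xi)(x)=\xi(S(x)\cdot f_i)$. For $\xi\in\Gamma^*$, $f\in\Gamma$ and $x\in H$ we have $(\lambda_{h_i}f)(x)=(x\cdot f)(h_i)$, and therefore
\[
\sum_i\alpha_i(\xi)(x_{(1)})\,(\lambda_{h_i}f)(x_{(2)})=\xi(S(x_{(1)})x_{(2)}\cdot f).
\]
That is, $\sum_i\alpha_i(\xi)\lambda_{h_i}(f)=\xi(f)1$ in $L$. By Step 3, the subobject $S(\Gamma)\cdot M_1$ therefore contains $\Bbbk1\otimes E_0$. Multiplying by $\Theta$ gives $\Theta\otimes E_0\subseteq\Omega\cdot M_1$, so
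\begin{equation}\label{eq:lower}
\ell(\Omega\cdot M_1)\geq\dim\Theta\cdot\ell(E_0).
\end{equation}

Next take $0\to E_1\to E_0\to E_2\to0$ with $E_1\in\cT'$ and $E_2\in\cF'$, and put $M'=M_1\cap(\Gamma\otimes E_1)$. The quotient $(\Gamma\otimes E_1)/M'$ lies in $\cT'$, and $\theta(E_1)\leq0$. Hence
\[
p(M')\leq\dim\Gamma\cdot p(E_1)\leq\dim\Gamma\cdot\ell(E_1).
\]
The object $M_1/M'$ embeds in $\Gamma\otimes E_2$, so it lies in $\cF'$. Hence
\[
p(M_1/M')\leq\ell(M_1/M')\leq\dim\Gamma\cdot\ell(E_2).
\]
Adding, $p(M_1)\leq\dim\Gamma\cdot\ell(E_0)$. With \eqref{eq:lower} this gives $F_1(M_1)\leq0$, contradicting Step 2.
\end{proof}

\begin{proposition}\label{prop:hopf}
Let $\sigma=(\cP,Z)\in\Stab_\cC(\cD)$. Choose $0<\delta<1/8$ such that $\cP(\psi-2\delta,\psi+\delta)$ has finite length for all $\psi$, and put $\eps=\delta/8$. Then every $(\cQ,Z')\in\bB_\eps(\sigma)$ with $Z'\in V_\cC$ is $\cC$-equivariant.
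\end{proposition}
\begin{proof}
Fix $\psi$ and consider the heart $\cA=\cP[\psi+\delta-1,\psi+\delta)$. It is preserved by $\cC$, and the action on it is exact in both variables. Take the torsion pairs with torsion classes
\[
\cT=\cP(\psi-2\delta,\psi+\delta),\qquad \cT'=\cP(\psi-\delta/2,\psi+\delta).
\]
All four classes are preserved by $\cC$. An inclusion in $\cA$ between objects of $\cT$ has cokernel in $\cT$, so it is strict. This gives condition (i) of Proposition \ref{prop:core}. Put
\[
\theta=2\cos(\pi\delta)\im(e^{-i\pi\psi}Z'),\qquad \ell=-\im(e^{-i\pi(\psi+\delta)}Z),\qquad p=\theta+\ell.
\]
Let $A$ be $\sigma$-semistable of phase $\psi+x$, with $\delta-1\leq x<\delta$, and let $m=|Z(A)|$. For some real $e$ with $|e|<\sin(\pi\eps)$,
\begin{align*}
\ell(A)&=m\sin\pi(\delta-x),\\
\theta(A)&=2m\cos(\pi\delta)(\sin\pi x+e),\\
p(A)&=m\bigl(\sin\pi(x+\delta)+2e\cos\pi\delta\bigr).
\end{align*}
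Thus $\ell(A)\geq0$. We have $2|e|<\delta$, and $\sin\pi y\geq2y$ for $y\in[0,1/2]$. It follows that $p(A)\geq0$ if $x>-\delta/2$, that $p(A)\leq0$ if $x\leq-2\delta$, and that $\theta(A)\leq0$ if $x\leq-\delta/2$. This gives condition (ii).

Let $E\in\cQ(\psi)$, so that $E\in\cT'$ by \eqref{eq:near}. For $E'\subseteq E$ in $\cA$, the triangle $(E/E')[-1]\to E'\to E$ and \eqref{eq:near} show that $E'\in\cQ(\psi-1,\psi]$. Hence $\theta(E')\leq0$.

For $X\in\cC$ we have $X\otimes E\in\cQ(\psi-2\eps,\psi+2\eps)$. Suppose its first $\cQ$-HN factor $N$ has phase greater than $\psi$. Both $N$ and the cone of $N\to X\otimes E$ lie in $\cP(\psi-3\eps,\psi+3\eps)\subseteq\cT'$. So $N$ is a subobject in $\cA$, lying in $\cT'$, with $\theta(N)>0$. This contradicts Proposition \ref{prop:core}. Lemma \ref{lem:basic}(i) now gives $X\otimes E\in\cQ(\psi)$.
\end{proof}

The radius $\eps$ depends only on $\sigma$, so the two cases can be combined.

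\begin{theorem}\label{thm:main}
Let $\cC$ be a tensor category with dimension function $d$. Suppose that each object lies in a tensor subcategory which is either finite, or equivalent to an amenable subcategory of some $\modu(H)$ with $d$ corresponding to $\dim$. Then, for every action on a triangulated category $\cD$, the set $\Stab_\cC(\cD)$ is a union of connected components of $\cZ^{-1}(V_\cC)$. In particular, it is a closed complex submanifold of $\Stab(\cD)$.
\end{theorem}
\begin{proof}
The set is closed by Lemma \ref{lem:closed}. Let $\sigma\in\Stab_\cC(\cD)$, choose $\eps$ as in Proposition \ref{prop:hopf}, and let $(\cQ,Z')\in\bB_\eps(\sigma)\cap\cZ^{-1}(V_\cC)$. By \eqref{eq:near}, $X\otimes\cQ(\phi)\subseteq\cQ(\phi-2\eps,\phi+2\eps)$ for all $X$. Apply Proposition \ref{prop:finite} or \ref{prop:hopf} to a subcategory containing $X$. It follows that $X$ preserves $\cQ$, so $\Stab_\cC(\cD)$ is open in $\cZ^{-1}(V_\cC)$.
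\end{proof}

\subsection{Examples: algebraic groups, quantum groups and flat bundles}

\begin{corollary}\label{cor:examples}
Theorem \ref{thm:main} applies, with $d$ the dimension of the underlying vector space, to:
\begin{enumerate}
\item $\rep(G)$ for any affine group scheme $G$;
\item type $1$ finite-dimensional modules over $U_q(\mathfrak g)$, for $\mathfrak g$ complex semisimple and $q\in\C^\times$ not a root of unity;
\item any symmetric tensor category of moderate growth in characteristic zero.
\end{enumerate}
\end{corollary}
\begin{proof}
In (ii), the coefficient algebra $\cO_q(G)$ has polynomial growth, since dimensions and fusion rules are the classical ones. In (iii), Deligne's theorem \cite{Del} realises the category as a tensor subcategory of the representations of an affine supergroup scheme on super vector spaces. This specifies the underlying vector spaces.

In (i) and (iii), each object thus generates a tensor subcategory of the comodules over $A=\cO(G)$, respectively over the bosonisation $A=\cO(G)\#\Bbbk[\mathbb Z/2]$, with $G$ of finite type. The algebra $A$ is a finite module over a finitely generated central subalgebra. So it has polynomial growth, and by Krull's intersection theorem its finite-dimensional modules separate its elements. Its comodules therefore form an amenable tensor subcategory of $\modu(A^\circ)$, where $A^\circ$ is the finite dual.
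\end{proof}

The next statement was proved in \cite[\S5.2]{DHL} for representations of a finite quotient of the fundamental group.

\begin{corollary}
Let $Y$ be a smooth complex projective variety, and let $\cC$ be a tensor category of finite-dimensional representations of $\pi_1(Y)$. The numerical stability conditions on $D^b\Coh(Y)$ whose slicing is preserved by tensoring with all the associated flat bundles form a union, possibly empty, of connected components.
\end{corollary}
\begin{proof}
Take $H=\C[\pi_1(Y)]$. Then $L$ is commutative, so $\cC$ is amenable. Flat bundles have trivial rational Chern classes, so every numerical central charge lies in $V_\cC$ by Riemann--Roch. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Failure of the submanifold property}
In this section $\Bbbk=\C$.

\subsection{Kronecker quivers}
Let $K_m$ be the quiver with $m$ arrows from vertex $1$ to vertex $2$, and let $S_1,S_2$ be its simple representations. The stability conditions on $D^b\rep(K_m)$ with heart $\rep(K_m)$ and with $z_i=Z(S_i)$ in the open upper half-plane form an open set $\mathcal U$, with coordinates $z_1,z_2$.

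\begin{theorem}\label{thm:kronecker}
For $m\geq3$ there is a Hopf algebra $H$ and an action of $\cC=\modu(H)$ on $D^b\rep(K_m)$ such that, for $d=\dim$, all central charges are equivariant and
\[
\Stab_\cC(D^b\rep(K_m))\cap\mathcal U=\{\arg z_1\leq\arg z_2\}.
\]
\end{theorem}
\begin{proof}
Let $A$ be the Hopf algebra of the free orthogonal quantum group \cite{Wan}. It is generated by $u_{ij}$, $1\leq i,j\leq m$, with
\[
\sum_ku_{ik}u_{jk}=\delta_{ij}=\sum_ku_{ki}u_{kj},\qquad \Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj},\qquad Su_{ij}=u_{ji}.
\]
Choose $a,b\in\C$ with $ab=1$ and $a^2+b^2=-m$. With $e_{ij}$ the matrix units, put $w_{ij}=ae_{ij}+be_{ji}$; these matrices come from the Kauffman bracket braiding. Then
\[
\sum_kw_{ik}w_{jk}=(a^2+mab+b^2)e_{ij}+ab\,\delta_{ij}\id=\delta_{ij}\id.
\]
Exchanging $a$ and $b$ gives the other relation. Hence $V=\C^m$ is a right $A$-module, with $v_l\cdot u_{ij}=a\delta_{li}v_j+b\delta_{lj}v_i$ on the standard basis.

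Let $H=A^\circ$. Then $V$ is a left $H$-comodule, via $v\cdot u=v_{(-1)}(u)v_{(0)}$. Write representations of $K_m$ as triples $E=(E_1,E_2,\gamma\colon V\otimes E_1\to E_2)$. For $Y\in\modu(H)$, let $Y\otimes E$ have spaces $Y\otimes E_i$ and structure map
\[
v\otimes y\otimes e\longmapsto v_{(-1)}y\otimes\gamma(v_{(0)}\otimes e).
\]
By coassociativity this is an action. It is exact in both variables, so it passes to the derived category, and $[Y\otimes E]=\dim Y\cdot[E]$.

If $\arg z_1=\arg z_2$, all representations are semistable. If $\arg z_1<\arg z_2$, the semistable ones are the $S_i^{\oplus n}$. In both cases the slicing is preserved.

Suppose that $\arg z_1>\arg z_2$. The representation $E=(\C,\C,v_1^*)$ is stable. Let $X=\C^m$ with $hx_j=\sum_ih(u_{ij})x_i$. The structure map of $X\otimes E$ is
\[
v_l\otimes x_j\longmapsto\sum_iv_1^*(v_l\cdot u_{ij})x_i=a\delta_{j1}x_l+b\delta_{lj}x_1.
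\]
Thus $(\langle x_2,\dots,x_m\rangle,\langle x_1\rangle)$ is a subrepresentation. Its dimension vector is $(m-1,1)$, whereas that of $X\otimes E$ is $(m,m)$. As $m\geq3$, it destabilises $X\otimes E$.
\end{proof}

The module $X$ comes from an $A$-comodule. So the same conclusion holds for the category of finite-dimensional $A$-comodules, which is semisimple with the fusion rules of $\mathrm{SL}_2$ \cite{Ban}.

\subsection{Dimension functions on semisimple groups}

\begin{theorem}\label{thm:semisimple}
Let $G$ be a connected semisimple group and $d$ a dimension function on $\cC=\rep(G)$. Then $\Stab_\cC(\cD)$ is a complex submanifold of $\Stab(\cD)$ for all $\cD$ if and only if $d=\dim$.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{cor:examples}. Suppose that $d\neq\dim$. Let $T$ be a maximal torus with character lattice $\Lambda$, and write $m_X(\nu)$ for the weight multiplicities of $X$. We first find a positive function $h$ on $\Lambda$ such that
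\begin{equation}\label{eq:harmonic}
d(X)h(\mu)=\sum_\nu m_X(\nu)h(\mu+\nu)\qquad\text{for all }X\in\cC,\ \mu\in\Lambda.
\end{equation}
Let $V_\lambda$ be the simple module of highest weight $\lambda$, and let $2\rho$ be the sum of the positive roots. For $\lambda$ sufficiently dominant, $X\otimes V_\lambda\cong\bigoplus_\nu V_{\lambda+\nu}^{\oplus m_X(\nu)}$. Hence $h_n(\mu)=d(V_{2n\rho+\mu})/d(V_{2n\rho})$ satisfies each instance of \eqref{eq:harmonic} for $n\gg0$. Every $\nu$ is a weight of some $X$, and then $h_n(\nu)\leq d(X)$ for $n\gg0$. A subsequence therefore converges pointwise to a solution $h\geq0$ with $h(0)=1$. By \eqref{eq:harmonic},
\begin{equation}\label{eq:harnack}
h(\mu+\nu)\leq d(X)h(\mu)\qquad\text{whenever }m_X(\nu)>0,
\end{equation}
and taking $\nu=-\mu$ shows that $h>0$. After averaging, we may assume that $h$ is invariant under the Weyl group.

If all translates of $h$ were proportional to $h$, then $h$ would be a Weyl-invariant homomorphism $\Lambda\to\R_{>0}$. Since $G$ is semisimple this would force $h=1$, and so $d=\dim$. We can thus choose $\nu$ such that $g(\mu)=h(\mu+\nu)/h(\mu)$ is non-constant. It is bounded by \eqref{eq:harnack}, and $gh$ also solves \eqref{eq:harmonic}.

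Let $\cC$ act on $\cD=D^b\rep(T)$ by restriction. For small $t\in\C$, define $\sigma_t$ with heart $\rep(T)$ and
\[
Z_t(\C_\mu)=i\,h(\mu)(1+tg(\mu)).
\]
These stability conditions are locally finite, and they form a holomorphic disc in $\cZ^{-1}(V_\cC)$ because $g$ is bounded. Each $\C_\mu$ is stable, and each $\C_{\mu'}$ is a summand of some $X\otimes\C_\mu$. So $\sigma_t$ is equivariant exactly when all the $\C_\mu$ have the same phase, that is, when $t\in\R$. By the identity theorem, a complex submanifold cannot meet a holomorphic disc in exactly a real interval.
\end{proof}

Dimension functions other than $\dim$ do exist: evaluate characters at any $t\neq1$ in $\Hom(\Lambda,\R_{>0})\subseteq T$.

\section{A duality for stability conditions}

\subsection{Morita equivalence and dual pairs}
We encode a Morita equivalence between finite tensor categories $\cC_1,\cC_2$ by an indecomposable finite multitensor category $\cE$ whose unit has two simple summands $\one_1,\one_2$. Here $\cC_{ij}=\one_i\otimes\cE\otimes\one_j$ and $\cC_i=\cC_{ii}$. Concretely, let $B\in\cC_1$ be an algebra whose category of modules is exact and indecomposable. Then $\cE$ is the category of bimodules over $\one\oplus B$, and $\cC_2$ is that of $B$-bimodules \cite[\S\S7.11--7.12]{EGNO}.

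\begin{definition}\label{def:dual}
Let $\cE$ act on a triangulated category $\cD$, and put $\cD_i=\one_i\otimes\cD$. We call $(\cD_1,\cD_2)$ a \emph{dual pair} if one of the following holds:
\begin{itemize}
\item[(a)] $\cE$ is semisimple and $\cD$ is idempotent complete;
\item[(b)] $\cD$ has a bounded t-structure for which $\cE$ acts by t-exact functors.
\end{itemize}
\end{definition}

\begin{example}
Case (a) includes the pairs $(\cD,\cD^G)$ of \cite[\S4]{DHL} with $\cD$ idempotent complete. Case (b) includes $(D^b\cA,D^b({}_B\cA))$, where $\cA$ is an abelian module category over $\cC_1$ and ${}_B\cA$ is the category of $B$-modules in it. For instance, it includes $(D^b\cA,D^b(\cA^G))$ for a finite group $G$, even when $\operatorname{char}\Bbbk$ divides $|G|$.
\end{example}

\subsection{The biholomorphism}
For an exact functor $\Phi$ and a stability condition $\sigma=(\cP,Z)$ on its target, put $\Phi^{-1}\sigma=(\cP',Z\circ\Phi)$, where $\cP'(I)=\{E:\Phi E\in\cP(I)\}$, as in \cite{MMS}.

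\begin{theorem}\label{thm:morita}
Let $(\cD_1,\cD_2)$ be a dual pair, and let $Y\in\cC_{12}$ and $Y'\in\cC_{21}$ be non-zero. Then
\[
(Y\otimes-)^{-1}\colon\Stab_{\cC_1}(\cD_1)\rightleftarrows\Stab_{\cC_2}(\cD_2):(Y'\otimes-)^{-1}
\]
are biholomorphisms. Their composites multiply central charges by $\FPdim(Y\otimes Y')$ and $\FPdim(Y'\otimes Y)$, respectively, and fix slicings.
\end{theorem}
\begin{proof}
Let $\Phi=Y\otimes-\colon\cD_2\to\cD_1$, with left adjoint $\Psi=Y^*\otimes-$. Let $\sigma=(\cP,Z)\in\Stab_{\cC_1}(\cD_1)$. Then $\Phi\Psi$ preserves $\cP$, since $Y\otimes Y^*\in\cC_1$. The evaluation $Y^*\otimes Y\to\one_2$ is non-zero, hence an epimorphism. In case (a) it splits, so each $E\in\cD_2$ is a summand of $\Psi\Phi E$. In case (b), $\Psi\Phi E\to E$ is an epimorphism for $E$ in the given heart, so $\Phi$ detects the degrees in which an object has cohomology. In both cases $\Phi$ kills no non-zero object.

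\emph{Step 1: $(\cP'(>\phi),\cP'(\leq\phi))$ is a t-structure for each $\phi$.}
For $E\in\cD_2$, take the triangle $A\to\Phi E\to C$ with $A\in\cP(>\phi)$ and $C\in\cP(\leq\phi)$. We must lift it to $\cD_2$. When $C=0$, we must also show that $\Hom(E,E')=0$ for $E'\in\cP'(\leq\phi)$.

In case (a), $\Hom(E,E')$ is a summand of $\Hom(\Psi\Phi E,E')=\Hom(\Phi E,\Phi E')$, which gives the vanishing. The triangle $\Psi A\to\Psi\Phi E\to\Psi C$ is a truncation triangle for $\Psi\Phi E$. By the vanishing, the idempotent with image $E$ extends uniquely to an endomorphism of this triangle, and the extension is idempotent by uniqueness. Splitting it gives a truncation triangle for $E$.

In case (b), write $\cD^{\leq k},\cD^{\geq k}$ for the given t-structure, and choose $k,l$ with $A\in\cD^{\leq k}$ and $C\in\cD^{\geq l}$. We construct maps $E=E_0\to E_1\to\cdots$ and triangles
\begin{equation}\label{eq:tower}
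A_n[n]\to\Phi E_n\to C,\qquad A_n\in\cP(>\phi)\cap\cD^{\leq k},
\end{equation}
compatible with the maps to $C$, starting from $A_0=A$. Let $E_{n+1}$ be the cone of the adjoint map $\Psi A_n[n]\to E_n$. As $\Phi\Psi A_n[n]\in\cP(>\phi)$, its map to $\Phi E_n$ factors uniquely through $A_n[n]$. By uniqueness, the unit of adjunction is a section of this factorisation. So $\Phi\Psi A_n\cong A_n\oplus A_{n+1}$ with $A_{n+1}\in\cP(>\phi)\cap\cD^{\leq k}$, and the octahedral axiom gives \eqref{eq:tower} for $n+1$.

For $n\gg0$ we have $A_n[n]\in\cD^{\leq l-1}$, so \eqref{eq:tower} is a truncation triangle for the given t-structure. Since $\Phi$ is t-exact, it takes $E\to\tau^{\geq l}E_n$ to $\Phi E\to C$. Completing this map to a triangle gives the required lift. If $C=0$, then $E_n\in\cD^{\leq k-n}$. Any map $E\to E'$ factors through every $E_n$, since $\Hom(\Psi A_n[n],E')=\Hom(A_n[n],\Phi E')=0$. As $E'$ is bounded, the map is zero.

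Truncating successively at the HN phases of $\Phi E$ now gives an HN filtration of $E$. So $\Phi^{-1}\sigma$ is a stability condition. It is locally finite because $\Phi$ preserves proper strict inclusions.

\emph{Step 2: $\Phi^{-1}\sigma$ is $\cC_2$-equivariant.}
Let $E\in\cP'(\phi)$ and $Y_1\in\cC_{12}$, and let $0\neq R\in\cC_1$ be projective. The projective object $R\otimes Y_1$ is a quotient, hence a summand, of $R\otimes Y_1\otimes Y^*\otimes Y$. So $R\otimes Y_1\otimes E$ is a summand of $(R\otimes Y_1\otimes Y^*)\otimes\Phi E\in\cP(\phi)$. Lemma \ref{lem:basic}(ii) gives $Y_1\otimes E\in\cP(\phi)$. Taking $Y_1=Y\otimes X$ shows that each $X\in\cC_2$ preserves $\cP'(\phi)$.

For the central charge, consider the $K_0(\cC_1)$-equivariant homomorphisms $K_0(\cC_{12})\to\C$. One of them is $u(Y_1)=\FPdim(Y_1\otimes Y^*)$, which is positive on non-zero objects. For simple $Y_1,Y_2\in\cC_{12}$, the object $Y_2$ is a quotient of $(Y_2\otimes Y_1^*)\otimes Y_1$. Hence the sum of the simple objects of $\cC_1$ acts on $K_0(\cC_{12})$ by a strictly positive matrix. By the Perron--Frobenius theorem, every equivariant homomorphism is a multiple of $u$. In particular, $u(-\otimes X)=\chi(X)u$ for $X\in\cC_2$. Here $\chi$ is a dimension function, so $\chi=\FPdim$. For any $E\in\cD_2$, the homomorphism $Y_1\mapsto Z(Y_1\otimes E)$ is also a multiple of $u$. This gives $Z(\Phi(X\otimes E))=\FPdim(X)Z(\Phi E)$.

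\emph{Step 3: conclusion.}
By symmetry, both maps in the statement are defined. One composite is $((Y\otimes Y')\otimes-)^{-1}$. By Lemma \ref{lem:basic}(ii) it sends $(\cP,Z)$ to $(\cP,\FPdim(Y\otimes Y')Z)$, and the other composite is analogous. So both maps are bijective. Since $\Phi$ preserves HN filtrations and their phases, $\Phi^{-1}$ sends equivariant stability conditions in $\bB_\eps(\sigma)$ into $\bB_\eps(\Phi^{-1}\sigma)$. Thus both maps are continuous. They are linear in the charts provided by Theorem \ref{thm:main}, and are therefore biholomorphisms.
\end{proof}

\end{document}
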